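# Domain lifetime and spin-dipole softening in a repulsive two-component Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat analytically a trapped spin mixture of repelling fermions released from two magnetic domains. For a large sample in any harmonic trap, we prove that the clouds need a time of at least $(k_Fa/\kappa_0)^{7/2}/\omega_z$ to merge. This holds in both the atomic-orbital and the density-functional description, and in the latter $\kappa_0=1.70$ is found in closed form. A bound linear in $k_Fa$ holds for the exact many-body dynamics with hard-core repulsion. For the density-functional equations we also locate the ferromagnetic instability, with its leading dependence on atom number and trap shape, and prove that it sets in before the spin-dipole mode has softened completely.

---

A gas of fermions can lower its repulsive energy by separating its spin components, at the price of a higher kinetic energy [1]. In ultracold atoms this route to ferromagnetism competes with pairing, which prevails in an initially mixed sample [2]. Experiments therefore start from two separated clouds and follow their relative motion [3,4]. As the repulsion grows, the spin-dipole oscillation first slows down, and then the clouds cease to penetrate each other.

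Equilibrium profiles are known within the local density approximation [5] and, numerically, with gradient corrections [6]. A sum rule bounds the spin-dipole frequency from above [7], and colliding clouds have been modeled by hydrodynamic and kinetic equations [8]. Grochowski *et al.* [9] covered the whole range of couplings by integrating the Hartree-Fock and density-functional equations. They saw the softening stop and the domains become stable near $k_Fa\approx1.7$, for four atom numbers and two traps. Later simulations reached nonzero temperatures and $10^5$ atoms [10]. To our knowledge, the stability of the domains and the independence of size and geometry have so far rested on such simulations and on static energy estimates.

Here we obtain bounds valid at all times and in every harmonic trap. We first prove a limit on the relative velocity of the domains, within both models of Ref. [9] and also without a mean-field approximation. We then analyze the small oscillations of the density-functional model across the instability. As in Ref. [9], pairing is left out.

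We consider $N/2$ atoms per spin state in the potential $V=\frac m2\sum_i\omega_i^2x_i^2$, with coupling $g=4\pi\hbar^2a/m$. We write $\kappa=k_Fa$, where $k_F=(24N)^{1/6}\sqrt{m\bar\omega/\hbar}$ and $\bar\omega$ is the geometric mean of the trap frequencies. Limits $N\to\infty$ are taken at fixed frequency ratios. The letters $c$ and $C$ denote positive constants independent of $N$.

In the atomic-orbital approach, orthonormal orbitals obey

$$i\hbar\,\partial_t\varphi_{j\pm}=\Big(-\frac{\hbar^2\nabla^2}{2m}+V+gn_\mp\Big)\varphi_{j\pm},\qquad n_\pm=\sum_j|\varphi_{j\pm}|^2 .\tag{1}$$

In the density-functional approach we use

$$i\hbar'\partial_t\psi_\pm=\Big(-\frac{\hbar'^2\nabla^2}{2m}+V+\frac{\hbar^2}{2m}(6\pi^2n_\pm)^{2/3}+gn_\mp\Big)\psi_\pm ,\tag{2}$$

with $n_\pm=|\psi_\pm|^2$ and $\hbar'=\hbar/3$. Wherever the densities are nonzero, Eq. (2) has the same Madelung form as the pseudo-Schrödinger equation of Ref. [9]. Both systems are defocusing and energy-subcritical, so finite-energy solutions exist for all times and conserve the energy $E$ [11].

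Let $\mu=(6N)^{1/3}\hbar\bar\omega$, and let $P_0(\nu)=(2m/\hbar^2)^{3/2}\nu_+^{5/2}/15\pi^2$ be the pressure of a polarized ideal gas. For any function $F$ vanishing at negative arguments,

$$\int F(\mu-V)\,d\mathbf r=C_V\int_0^\mu F(\nu)\sqrt{\mu-\nu}\,d\nu,\qquad \int P_0(\mu-V)\,d\mathbf r=\frac{N\mu}4 ,\tag{3}$$

where $C_V$ depends only on the trap.

In the two-domain state, each component is in the ground state of one half of the trap, with a hard wall at $z=0$. By standard Thomas-Fermi asymptotics [12], its energy is $E=(\frac34+\delta)N\mu$ with $\delta\to0$. The distance between the clouds, $d=\frac2N\int z(n_+-n_-)$, is asymptotic to

$$d_0=\frac{64}{35\pi}\sqrt{\frac{2\mu}{m\omega_z^2}} .$$

Our main result is that every solution with energy $(\frac34+\delta)N\mu$ satisfies, at all times,

$$\dot d^{\,2}\le\omega_z^2d_0^2\left[\Big(\frac{\kappa_0}{\kappa}\Big)^7+\Big(\frac{35\pi}{32}\Big)^2(\delta+\epsilon_N)\right].\tag{4}$$

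For Eq. (1), $\kappa_0$ is an absolute constant and $\epsilon_N=O(N^{-2/9})$, uniformly in $a$. For Eq. (2), $\epsilon_N=0$ and

$$\kappa_0=\frac{3\pi}{2^{13/6}}\Big(\frac{27335\,\pi}{373248}\Big)^{1/7}=1.70 .\tag{5}$$

Thus, for $N\to\infty$, the released clouds cannot reach $d=0$ before the time $(\kappa/\kappa_0)^{7/2}/\omega_z$. The same bound holds if $z$ in the definition of $d$ is replaced by any function $\zeta$ with $|\nabla\zeta|\le1$. The whole coarse-grained magnetization pattern is therefore frozen on shorter times.

The proof starts from the boost argument of Bloch's theorem on persistent currents [13]. Multiply the orbitals of the two components by $e^{\pm i\lambda\zeta/\hbar}$, using $\hbar'$ in the case of Eq. (2). The densities do not change, and the energy increases by at most $\lambda N\dot d/2+\lambda^2N/2m$. The new energy cannot lie below the minimum $E_{\min}$ of the functional. Optimizing over $\lambda$ gives

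$$\tfrac18\,mN\dot d^{\,2}\le E-E_{\min}.\tag{6}$$

Equation (4) therefore follows from

$$\frac{E_{\min}}{N\mu}\ge\frac34-\Big(\frac{32}{35\pi}\Big)^2\Big(\frac{\kappa_0}{\kappa}\Big)^7-\epsilon_N .\tag{7}$$

Physically, Eq. (7) says that only the dilute rim of the cloud can lower its energy by mixing.

For the atomic-orbital model we cannot assume the Thomas-Fermi form of the kinetic energy, because the orbitals might gain from structure on the scale $1/k_F$. We exclude this by extending the Berezin-Li-Yau inequality [14] to walls of finite height. Set $\hbar=2m=1$. Let $X$ be the indicator function of any set $S$ of finite volume, and let $Y=1-X$. We claim that there is an absolute constant $W$ such that every density matrix $0\le\gamma\le1$ satisfies

$$\mathrm{Tr}\,(1-p^2-WY)\gamma\le P_0(1)\,|S| .\tag{8}$$

To prove this, put $A_+=(1-p^2)_+$, $A_-=\min\{(p^2-1)_+,1\}$ and $A=A_+-A_-\ge1-p^2$. The operator Cauchy-Schwarz inequality and $YAY\le Y$ give

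$$A-WY\le XAX+\frac{XAYAX}{W-1}.$$

Let $\Gamma=X\gamma X$, so that $0\le\Gamma\le X$. Since $\mathrm{Tr}\,XA_+X=P_0(1)|S|$, the left side of Eq. (8) is at most

$$P_0(1)|S|-\mathcal R+\frac{\|XAY\|_2^2}{W-1},\qquad \mathcal R=\mathrm{Tr}\,A_+(X-\Gamma)+\mathrm{Tr}\,A_-\Gamma ,\tag{9}$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The remainder $\mathcal R\ge0$ is usually discarded; for hard walls it was exploited in Ref. [15]. Writing $X=(X-\Gamma)+\Gamma$ and using $A_\pm\le1$, we find

$$2\mathcal R\ge\|A_+^{1/2}XA_-^{1/2}\|_2^2\ge c\int|\hat X(\mathbf q)|^2\min(q^3,1)\,d\mathbf q .\tag{10}$$

The last step uses $\int A_+(\mathbf p)A_-(\mathbf p+\mathbf q)\,d\mathbf p\ge c\min(q^3,1)$. For $q\le1$ this follows by keeping only the momenta with $q/8<1-p<q/4$ and $\hat{\mathbf p}\cdot\hat{\mathbf q}>3/4$. For $q\ge1$ the integral is continuous, positive and eventually constant.

On the other hand, $A+1=(2-p^2)_+$ is Lipschitz and has compact support. Hence

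$$\|XAY\|_2^2=\tfrac12\|[X,A]\|_2^2\le C\int|\hat X(\mathbf q)|^2\min(q^2,1)\,d\mathbf q .\tag{11}$$

The powers of $q$ in Eqs. (10) and (11) differ, but the integrals are comparable because $X$ takes only the values 0 and 1. Indeed, $\Phi(\mathbf y)=\int|X(\mathbf r+\mathbf y)-X(\mathbf r)|^2d\mathbf r$ is also an $L^1$ distance, so $\Phi(2\mathbf y)\le2\Phi(\mathbf y)$. Equivalently, $2\Phi(\mathbf y)\le4\Phi(\mathbf y)-\Phi(2\mathbf y)$, which in Fourier space reads

$$\int|\hat X|^2\sin^2\frac{\mathbf q\cdot\mathbf y}2\,d\mathbf q\le2\int|\hat X|^2\sin^4\frac{\mathbf q\cdot\mathbf y}2\,d\mathbf q .$$

Averaging over $|\mathbf y|\le1$ gives $\|XAY\|_2^2\le C\mathcal R$. The choice $W=1+C$ in Eq. (9) proves Eq. (8).

Now take two density matrices $\gamma_\pm$ supported in a cube $\mathcal B$. Let $S_0$ be the part of the cube where both densities are below $W/g$. Divide the rest into $S_+$ and $S_-$ according to which density is larger. If $g\ge2W^2/P_0(1)$, then

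$$g\int n_+n_-\ge W\int_{\mathcal B\setminus S_+}n_++W\int_{\mathcal B\setminus S_-}n_--P_0(1)|S_0| .$$

We apply Eq. (8) to $\gamma_\pm$ with $S=S_\pm$ and rescale lengths. The result is

$$\sum_\pm\mathrm{Tr}\,(p^2-\nu)\gamma_\pm+g\int n_+n_-\ge-P_0(\nu)\,|\mathcal B|\qquad\text{for }\nu\ge\nu_*=C/a^2 .\tag{12}$$

For $\nu<\nu_*$ the same holds with $2P_0$ in place of $P_0$, by the Pauli principle alone.

To pass to the trap, choose an even cutoff $0\le\chi\le1$ that equals one on a cube of side $L/k_F$ and falls to zero within a further distance $1/k_F$. Let $\chi_{\mathbf y}=\chi(\cdot-\mathbf y)$. Apply Eq. (12) to $\chi_{\mathbf y}\gamma_\pm\chi_{\mathbf y}$ with $\nu=\mu-V(\mathbf y)$, integrate over $\mathbf y$, and divide by $\int\chi^2$.

This average overestimates the kinetic energy by $N\int|\nabla\chi|^2/\int\chi^2\le CN\mu/L$. It overestimates the trap energy by $N\int V\chi^2/\int\chi^2\le CN\mu L^2N^{-2/3}$. It underestimates the interaction, because $\chi^4\le\chi^2$. Taking $L=N^{2/9}$ and using Eq. (3), we obtain

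$$E_{\min}-\mu N\ge-\frac{N\mu}4-C_V\sqrt\mu\int_0^{\nu_*}P_0\,d\nu-CN^{-2/9}N\mu .$$

The middle term is an absolute constant times $(\nu_*/\mu)^{7/2}N\mu$, and $\nu_*/\mu\propto\kappa^{-2}$. This proves Eq. (7) for the atomic-orbital model.

In the density-functional model the constant can be computed. We measure energies in units of $(\hbar^2/2m)(3\pi/4a)^2$ and densities in units of $(3\pi/4a)^3/6\pi^2$. Then $g=1$, $N=\pi C_V\mu^3/16$, and $\mu=(\kappa/\kappa_s)^2$ with $\kappa_s=3\pi/2^{13/6}$. Dropping the nonnegative gradient energy gives $E_{\min}-\mu N\ge-\int P(\mu-V)\,d\mathbf r$, where

$$P(\nu)=\max_{x,y\ge0}\Big[\nu(x^3+y^3)-\tfrac35(x^5+y^5)-x^3y^3\Big]$$

and $x^3$, $y^3$ are the two densities.

An interior maximum obeys $x^2+y^3=y^2+x^3=\nu$. Up to exchange of the components, each $\nu>0$ has a single candidate, as in the known Stoner phase diagram [5]:

- For $\nu\le20/27$, $x=y\le2/3$, with $\nu=x^2+x^3$ and $P'=2x^3$. Symmetric solutions with larger $x$ are saddle points.
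- For $20/27<\nu<1$, $x\ne y$ and $\sigma=x+y\in(1,4/3)$, with $\nu=\sigma+\sigma^2-\sigma^3$ and $P'=3\sigma^2-2\sigma^3$.
- For $\nu\ge1$, $y=0$ and $P=P_0$.

Both nontrivial branches are polynomial, so

$$I=\int_0^1(P-P_0)\,d\nu=\int_0^1(1-\nu)(P'-\nu^{3/2})\,d\nu=\frac{193408}{2066715}+\frac{81113}{3306744}-\frac4{35}=\frac{781}{204120}.$$

Equation (3) and $\sqrt{\mu-\nu}\le\sqrt\mu$ now give $E_{\min}/N\mu\ge\frac34-\frac{16}\pi I(\kappa_s/\kappa)^7$. This is Eq. (7) with the constant (5).

In the ideal gas, $|\dot d|$ reaches exactly $\omega_zd_0$. Equation (4) forbids this speed once $k_Fa>1.70$, which agrees with the crossover found numerically in Ref. [9]. We do not claim that a sharp dynamical transition occurs there.

Two further properties of the immiscible regime follow for both models. The first is that the gas never loses its local magnetization. With $\bar n=(n_++n_-)/2$ and $u=\frac25(\mu-V)_+$, we have

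$$gn_+n_-\ge2u\bar n-\frac{u^2}g-\frac g4(n_+-n_-)^2 .$$

Each component now sees the fixed potential $V+u-\mu$. Its one-body energy is at least $-(1+o(1))\int P_0\big(\frac35(\mu-V)\big)$. For Eq. (2) this is a pointwise minimization. For Eq. (1) it is Weyl's law for the sum of negative eigenvalues [12]. Since $E-\mu N\simeq-N\mu/4$, we find for $\kappa>2.36$

$$\liminf_{N\to\infty}\,\inf_t\frac{g\int(n_+-n_-)^2}{4N\mu}\ge\frac14-\frac12\Big(\frac35\Big)^{5/2}-\frac4{25}\,\frac{256}{105\pi}\,\frac{\kappa_s}\kappa\ge0.11\Big(1-\frac{2.36}\kappa\Big).\tag{13}$$

The second property concerns the frequency of the bounce. Prepare the domains in a spherical trap of frequency $\lambda\omega$ and release them into one of frequency $\omega$. Then, on any fixed time interval,

$$d(t)=d(0)\,b(t)\big[1+O(\kappa^{-7/2})+o(1)\big],\qquad b^2=\cos^2\omega t+\lambda^2\sin^2\omega t ,\tag{14}$$

where $o(1)$ refers to $N\to\infty$. At strong repulsion the distance thus oscillates at $2\omega$, whatever the amplitude.

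To see this, apply the scaling transformation [16]

$$\varphi(\mathbf r,t)=b^{-3/2}e^{im\dot br^2/2\hbar b}\,\tilde\varphi\Big(\mathbf r/b,\int_0^tdt'/b^2\Big),$$

again with $\hbar'$ for Eq. (2). The new functions evolve in the initial trap with coupling $g/b$. Let $\Delta$ be their energy minus $E_{\min}$ at the coupling $g/(2\max b)$. Their interaction energy is at most $2\Delta$, so $\dot\Delta\le2|\dot b/b|\Delta$. Equation (7) bounds $\Delta(0)$, Grönwall's inequality bounds $\Delta(t)$, and Eq. (6) applied to $d/b$ gives Eq. (14).

The slowing of the domains is not an artifact of mean-field theory. Consider the exact $N$-body Schrödinger equation in which unlike atoms cannot approach closer than $a$, the hard-sphere model of Ref. [17]. Start from two domains separated by a wall of thickness $a$. Then, at all times and for $N\to\infty$,

$$|\dot d|\le\frac{4\pi\hbar}{ma}\,[1+o(1)],\qquad \frac{4\pi\hbar}{ma}\approx\frac{19.2}{\kappa}\,\omega_zd_0 .\tag{15}$$

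For the proof we use coherent states [12] whose envelope is the Dirichlet ground state of a ball of diameter $a$. Two unlike atoms cannot both occupy such a state. The Husimi function summed over spins is therefore at most one, and its classical energy is at least $\frac34N\mu$. This classical energy exceeds the true one by $N(\hbar^2/2m)(2\pi/a)^2+o(N\mu)$. Equation (6) holds for many-body wave functions as well, and it gives Eq. (15).

We now turn to the instability and to the softening that precedes it, within the density-functional model. We allow for the renormalized interaction energy density [9,18]

$$gn_+n_-\Big[1+\tfrac B2(x_++x_-)+\tfrac D2(x_+^2+x_-^2)\Big],\qquad x_\pm=(6\pi^2n_\pm)^{1/3}a .$$

The bare model has $B=D=0$. The renormalized one has $B=6(11-2\ln2)/35\pi$ and $D=1.084$. The added terms are nonnegative and vanish for separated domains, so Eqs. (4) and (13) remain valid with them.

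For $n_\pm=n$, the local chemical potential $M$, the density stiffness $K_d=dM/dn$ and the spin stiffness $K_s$ are

$$\begin{aligned}M&=\frac{\hbar^2}{2ma^2}\Big[x^2+\frac4{3\pi}\Big(x^3+\frac76Bx^4+\frac43Dx^5\Big)\Big],\\ \frac{K_d}g&=\frac\pi{2x}+1+\frac{14}9Bx+\frac{20}9Dx^2,\qquad \frac{K_s}g=\frac\pi{2x}-1-\frac{10}9\big(Bx+Dx^2\big).\end{aligned}\tag{16}$$

Let $n_c$ be the zero of $K_s$, let $\nu_c=M(n_c)$, and let $\theta=n|dK_s/dn|/K_d$ at $n_c$.

From here on, the units of time, energy, length and density are $1/\bar\omega$, $\hbar^2/ma^2$, $\hbar/ma\bar\omega$ and $a^{-3}$. The normalization of the density then depends only on $\kappa$, and $\hbar'$ becomes the small parameter $h=\kappa^2/[3(24N)^{1/3}]$.

The paramagnetic state $n=\phi^2$ minimizes the energy among states with equal densities. It solves

$$-\tfrac{h^2}2\nabla^2\phi+[V+M(n)]\phi=\nu_N\phi .\tag{17}$$

Its Thomas-Fermi counterpart $n_0=\phi_0^2$ has the same norm and obeys $M(n_0)=(\nu_0-V)_+$.

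A spin perturbation $\delta n_\pm=\pm nf$ with velocities $\pm\nabla U$ has energy $Q[f]+T[U]$, where

$$Q[f]=\int n\Big(nK_sf^2+\frac{h^2}4|\nabla f|^2\Big),\qquad T[U]=\int n|\nabla U|^2 .$$

The fields $nf$ and $U$ are canonically conjugate. The state is therefore linearly stable if $Q>0$, and exponentially unstable if $Q[f]<0$ for some $f$ with $\int nf=0$. In-phase perturbations involve $K_d>0$ and are always stable. When $Q$ is positive on functions odd in $z$, the spin-dipole frequency $\Omega_N$, the lowest in that sector, is given by

$$\Omega_N^2=\inf_{f,U\ \mathrm{odd}}\frac{Q[f]\,T[U]}{(\int nfU)^2}.\tag{18}$$

The local-density threshold [5] is the coupling $\kappa_c$ at which $\nu_0=\nu_c$. With $\tilde M$ denoting the square bracket in Eq. (16), the normalization gives

$$\kappa_c^6=\frac{32}\pi\int_0^{x_c}x^2\big[\tilde M(x_c)-\tilde M(x)\big]^{3/2}dx .$$

We resolve its vicinity with the variable $s=2(\nu_0-\nu_c)/h_e$, where $h_e=h/\sqrt{2\theta}$. At bounded $s$, linearizing the normalization gives $\kappa=\kappa_c[1+\alpha sN^{-1/3}+O(N^{-2/3})]$. The constants follow from Eq. (16) and one-dimensional integrals:

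| interaction | $x_c$ | $\theta$ | $\kappa_c$ | $\alpha$ |
|---|---|---|---|---|
| bare | $\pi/2$ | $1/6$ | 1.82 | 0.075 |
| renormalized | 0.746 | 0.256 | 0.88 | 0.059 |

Two frequencies compete, one belonging to the whole cloud and one to a small central region:

$$\Omega_{\rm TF}^2(\kappa)=\inf_U\frac{\int n_0|\nabla U|^2}{\int U^2/K_s(n_0)},\qquad \Omega_{\rm in}^2(s)=\theta\,\inf_f\frac{\langle f,(H-s/2)f\rangle}{\langle f,(-\nabla^2)^{-1}f\rangle}.\tag{19}$$

Here $H=-\frac12\nabla^2+V$. The functions are smooth, compactly supported and odd in $z$, and $U$ is supported inside the cloud.

We prove the following for $N\to\infty$. At fixed $\kappa<\kappa_c$ the gas is stable and $\Omega_N\to\Omega_{\rm TF}(\kappa)$, which is below $\omega_z$ and nonincreasing in $\kappa$. At fixed $s$ the gas is stable for $s<s_0=\sum_i\omega_i/\bar\omega$ and unstable for $s>s_0$. The instability thus occurs at

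$$k_Fa=\kappa_c\Big[1+\alpha\,\frac{\omega_x+\omega_y+\omega_z}{\bar\omega\,N^{1/3}}+o(N^{-1/3})\Big].\tag{20}$$

For all $s<s_1=s_0+2\omega_z/\bar\omega$,

$$\Omega_N\to\min\{\Omega_{\rm TF}(\kappa_c),\,\Omega_{\rm in}(s)\}>0 .\tag{21}$$

The first unstable mode is therefore even in $z$, and the spin-dipole frequency is still finite when that mode appears. The shift in Eq. (20) is of first order in $\hbar\bar\omega/\mu$, whereas for binary condensates it is of second order [19].

We need two facts about the profile. The first is that $n$ decreases with each $|x_i|$. Differentiating Eq. (17) gives $\mathcal L(-\partial_z\phi)=\omega_z^2z\phi$, where $\mathcal L=-\frac{h^2}2\nabla^2+V+M-\nu_N+2nK_d$ is a positive operator. The maximum principle then gives $\partial_z\phi<0$ for $z>0$, and likewise for the other coordinates.

The second fact is that $n=n_0+o(h)$, uniformly on compact subsets of the interior of the cloud. Multiply Eq. (17) by $(n-n_0)/\phi$, integrate, and use $\nabla\phi\cdot\nabla(\phi_0^2/\phi)\le|\nabla\phi_0|^2$. This gives

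$$\int[M(n)-M(n_0)](n-n_0)+\int(V-\nu_0)_+n\le\frac{h^2}2\int\big(|\nabla\phi_0|^2-|\nabla\phi|^2\big).$$

The integral of $|\nabla\phi_0|^2$ is finite, since $\phi_0\propto(\nu_0-V)^{3/4}$ at the edge. As $K_d\ge g$, we get $\|n-n_0\|_2=O(h)$. Weak lower semicontinuity of the gradient norm then makes the right side $o(h^2)$, so $\|n-n_0\|_2=o(h)$. Moreover, $\nu_N$ is bounded by a multiple of the energy, and $M(n)\le\nu_N$ by the maximum principle. Hence $n$ is bounded and $\nu_N\ge\nu_0-o(1)$.

For the pointwise statement, define $\phi_1$ by $M(\phi_1^2)=\nu_N-V$ on an interior ball. Let $\rho$ be the distance from the center of the ball divided by its radius. At the maximum of $\phi_1(1-\rho^2)^2/\phi$ we have $\nabla^2\phi/\phi\ge-C$, so Eq. (17) gives $\phi_1/\phi\le1+Ch^2$ there.

Next choose a constant $\beta$ so large that $\phi/[\phi_1(1+\beta\rho^2)]<1$ on the boundary of the ball. If this ratio exceeds one, it has an interior maximum, where $\nabla^2\phi/\phi\le C$ and hence $\phi/\phi_1\le1+Ch^2$. Together these bounds give $\phi=\phi_1+O(h^2)$ at the center. Comparison with the $L^2$ estimate yields $\nu_N-\nu_0=o(h)$, which proves the second fact. In particular, near the origin and at fixed $s$,

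$$nK_s=\theta\,(V-sh_e/2)+O(V^2)+o(h).\tag{22}$$

The upper bound in Eq. (21) now follows from two choices of trial functions in Eq. (18). A fixed $U$, with $f$ approximating $U/n_0K_s$, gives $\Omega_{\rm TF}$. Fixed functions of $\mathbf r/\sqrt{h_e}$ give $\Omega_{\rm in}$, by Eq. (22). The choice $U=z$, cut off at the edge at vanishing cost, gives the sum-rule bound of Ref. [7]:

$$\Omega_{\rm TF}^2\le\frac{\int n_0}{\int z^2/K_s}<\frac{\int n_0}{\int z^2/K_d}=\omega_z^2 .\tag{23}$$

For the lower bound we need a Hardy inequality. For odd $U$ and any region $\mathcal D=\{V\le\nu_0-\eta\}$,

$$\int_{\mathcal D}n_0\,w\,U^2\le C\int_{\mathcal D}n_0|\nabla U|^2,\qquad w=\frac1V+\frac1{(\nu_0-V)^2},\tag{24}$$

with $C$ independent of small $\eta>0$. The $1/V$ term is controlled by the angular derivatives, because $U$ has zero mean on each level surface of $V$. For the other term we cut $U$ off toward the interior and use $\int_\eta u^{-1/2}U^2du\le16\int_\eta u^{3/2}(\partial_uU)^2du$, with $u=\nu_0-V$. This follows by partial integration, the boundary term at $\eta$ having the favorable sign.

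Equation (24) shows that $\Omega_{\rm TF}(\kappa_c)>0$. Similarly $\Omega_{\rm in}>0$ for $s<s_1$. Indeed, on odd functions $H-s/2\ge cH\ge cV$, and $V\ge c(-\nabla^2)^{-1}$ by Hardy's inequality in momentum space. Being concave in $s$, $\Omega_{\rm in}^2$ is also continuous.

Fix $0<\Lambda<\Lambda'<\min\{\Omega_{\rm TF}^2,\Omega_{\rm in}^2\}$ and a sufficiently small $t>0$. For small $h$ we have $Q\ge0$ and

$$\Lambda'\Big(\int nfU\Big)^2\le Q[f]\,T[U]\tag{25}$$

whenever both odd functions are supported in one of the following three regions.

The first region is $V<t$. There Eq. (22) gives

$$Q\ge(1-\varepsilon)\,\theta n_c\int\Big[\Big(V-\frac{(s+\varepsilon)h_e}2\Big)f^2+\frac{h_e^2}2|\nabla f|^2\Big]\ge c\int Vf^2,\tag{26}$$

with $\varepsilon$ as small as we wish. Replacing $n$ by $n_c$ changes $\int nfU$ by at most $Ct\sqrt{QT}$, by Eq. (26) and Hardy's inequality. Equation (25) then follows from the definition of $\Omega_{\rm in}$.

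The second region is any fixed compact part of $0<V<\nu_c$. There we drop the gradient term in $Q$, and use the Cauchy-Schwarz inequality, uniform convergence of $n$, and the definition of $\Omega_{\rm TF}$.

The third region is $V>\nu_c-t$. By monotonicity $n$ is small there, so $K_s\ge(1-\varepsilon)K_d$. We compare with the exact center-of-mass mode $f_*=-\partial_z\ln n$, which is positive for $z>0$ and obeys

$$-\nabla\cdot(n\nabla z)=nf_*,\qquad n^2K_df_*-\tfrac{h^2}4\nabla\cdot(n\nabla f_*)=\omega_z^2nz .$$

The ground-state substitution in each half-space gives $T\ge\int n(f_*/z)U^2$ and $Q\ge(1-\varepsilon)\omega_z^2\int n(z/f_*)f^2$. These imply Eq. (25), because $\Lambda'<\omega_z^2$.

To join the regions, let $\tau=\ln[V/(\nu_c-V)]$, with $\tau=+\infty$ outside the cloud. Take a partition $\chi_1^2+\chi_2^2+\chi_3^2=1$ by smooth functions of $\tau/L$, supported in $\tau\le-L$, $|\tau|\le2L$ and $\tau\ge L$, respectively. Then $J=\sum_j|\nabla\chi_j|^2\le Cw/L^2$, and $J$ vanishes outside the shell $|\tau|\le2L$. The form $\mathcal F=Q-2\Lambda\int nfU+\Lambda T$ obeys the localization identity

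$$\mathcal F[f,U]=\sum_j\mathcal F[\chi_jf,\chi_jU]-\int nJ\Big(\Lambda U^2+\frac{h^2}4f^2\Big).$$

By Eq. (25), each term in the sum is at least $(1-\sqrt{\Lambda/\Lambda'})(Q[\chi_jf]+\Lambda T[\chi_jU])$. Since $\sum_jT[\chi_jU]\ge T[U]$, Eq. (24) absorbs the $U^2$ error once $L$ is large. The $f^2$ error is then absorbed for small $h$, by Eq. (26) for $j=1$ and by $K_s>0$ for $j=2,3$. Thus $\mathcal F\ge0$, which means $\Omega_N^2\ge\Lambda$ and proves Eq. (21).

At fixed $\kappa<\kappa_c$ we have $K_s>0$ everywhere. The gas is then stable, and the same proof applies with the center included in the second region.

The threshold (20) follows from the same estimates. For $s<s_0$, Eq. (26) holds without any parity condition, and localization gives $Q>0$. For $s>s_0$, a truncated and rescaled ground state of $H$ has $Q\le-ch^{5/2}$ and $\int nf=O(h^{3/2})$. A bump of amplitude $O(h^{3/2})$ away from the center restores $\int nf=0$ at a cost $O(h^3)$, so the state is unstable.

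To prove monotonic softening, rescale $\mathbf r\to\sqrt{\nu_0}\,\mathbf r$. The first quotient in Eq. (19) becomes

$$\frac{\int(1-V)^{3/2}\,nM^{-3/2}\,|\nabla U|^2}{\int(1-V)^{1/2}\,(K_sM^{1/2})^{-1}\,U^2},\qquad M(n)=\nu_0(1-V).$$

At each point $n$ grows with $\kappa$, and $nM^{-3/2}$ decreases with $n$ by Eq. (16). So does $K_sM^{1/2}$. Its logarithmic derivative in $x$ is at most

$$-\frac2\pi\Big(1+\frac{20}9Bx+\frac{10}3Dx^2\Big)+\frac2{3\pi}\Big(1+\frac73Bx+4Dx^2\Big)<0 .$$

Hence $\Omega_{\rm TF}$ is nonincreasing.

In a spherical trap the central problem is solvable. In momentum space the second quotient in Eq. (19) is $\frac12\langle-\nabla_k^2+k^2-s\rangle/\langle k^{-2}\rangle$, which describes an oscillator with an inverse-square potential. For $p=(s-3)/2>-1/2$, the function $k^pe^{-k^2/2}\cos\vartheta$ has finite energy and solves the eigenvalue equation with eigenvalue $(2+p)(1-p)/2$. It is positive in a half-space, so it is the minimizer. Therefore

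$$\Omega_{\rm in}^2=\frac\theta8\,(5-s)(1+s)\,\omega^2,\qquad2<s<5 .\tag{27}$$

At the instability, $s=3$, this equals $\theta\omega^2$. It vanishes only at $s=5$. This is the relevant threshold for mirror-symmetric perturbations, whose magnetization is odd in $z$.

Finally, consider the bare interaction in any trap with $\omega_x,\omega_y\ge\omega_z$. The frequency at the instability then satisfies

$$0.36\,\omega_z<\lim_{N\to\infty}\Omega_N\big|_{s=s_0}<0.41\,\omega_z .\tag{28}$$

The upper bound is Eq. (23). With $y=x/x_c$ and $\Pi=5+5y+2y^2$, the critical profile has $V\propto(1-y)\Pi$, $K_s/K_d=(1-y)/(1+y)$ and $n_0K_s/2V=y^2/\Pi$. Equation (23) becomes

$$\frac{\Omega_{\rm TF}^2}{\omega_z^2}\le\frac{\int_0^1y^2(1-y)^{3/2}\Pi^{3/2}dy}{\int_0^1y^2(1+y)(1-y)^{1/2}\Pi^{3/2}dy}\approx0.167 .$$

For the lower bound, rescale $x_i$ by $\omega_i$ in the first quotient of Eq. (19), and by $\sqrt{\omega_i}$ in the second at $s=s_0$. Each is then bounded below by its value in a spherical trap of frequency $\omega_z$. In particular, $\Omega_{\rm in}^2\ge\omega_z^2/6$. The ground-state substitution with $r^{1/4}\cos\vartheta$ gives

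$$\frac{\Omega_{\rm TF}^2}{\omega_z^2}\ge\min_{0\le y\le1}\Big[\frac{27y^2}{16\,\Pi}+\frac{1-y}{4(1+y)}\Big]>0.13 .$$

The last inequality is equivalent to $0.6-1.3y+0.0275y^2+0.9275y^3>0$. This holds even without the quadratic term, when the minimum exceeds $0.007$. Equation (28) follows, and it shows that spherical and elongated traps give nearly the same final frequency.

These results have definite limits. Equation (4) bounds the lifetime from below. It does not show that the domains last forever, or that they mix at weak coupling. We have not evaluated $\kappa_0$ for the atomic-orbital model, and Eq. (13) does not control the size of the magnetized regions. Equation (14) concerns a bounce excited by a change of the trap. Equations (20)–(28) concern small hydrodynamic oscillations about the mixed state. They need not reproduce the value near $0.5\,\omega_z$ seen in Ref. [9] at large amplitude, and we do not assert them for Eq. (1).

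In summary, we have proved that two spin domains survive for a time growing at least as $(k_Fa)^{7/2}$, for large samples in every harmonic trap and in both mean-field descriptions. In the density-functional description the scale of this law is $k_Fa=1.70$. A weaker law holds for the exact hard-core dynamics. For the density-functional model we have also proved that the critical coupling is universal at leading order, found its first dependence on atom number and geometry, and shown that the spin-dipole frequency is still finite at the instability.

---

[1] E. C. Stoner, Philos. Mag. **15**, 1018 (1933).

[2] C. Sanner *et al.*, Phys. Rev. Lett. **108**, 240404 (2012).

[3] A. Sommer, M. Ku, G. Roati, and M. W. Zwierlein, Nature **472**, 201 (2011).

[4] G. Valtolina *et al.*, Nat. Phys. **13**, 704 (2017).

[5] T. Sogo and H. Yabu, Phys. Rev. A **66**, 043611 (2002); L. J. LeBlanc, J. H. Thywissen, A. A. Burkov, and A. Paramekanti, Phys. Rev. A **80**, 013607 (2009); G. J. Conduit and B. D. Simons, Phys. Rev. Lett. **103**, 200403 (2009).

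[6] M.-I. Trappe, P. T. Grochowski, M. Brewczyk, and K. Rzążewski, Phys. Rev. A **93**, 023612 (2016).

[7] A. Recati and S. Stringari, Phys. Rev. Lett. **106**, 080402 (2011).

[8] E. Taylor, S. Zhang, W. Schneider, and M. Randeria, arXiv:1106.4245; O. Goulko, F. Chevy, and C. Lobo, arXiv:1106.5773.

[9] P. T. Grochowski, T. Karpiuk, M. Brewczyk, and K. Rzążewski, Phys. Rev. Lett. **119**, 215303 (2017).

[10] J. Ryszkiewicz, M. Brewczyk, and T. Karpiuk, Phys. Rev. A **101**, 013618 (2020); arXiv:2108.11134.

[11] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).

[12] E. H. Lieb, Rev. Mod. Phys. **53**, 603 (1981); E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Chap. 12.

[13] D. Bohm, Phys. Rev. **75**, 502 (1949).

[14] F. A. Berezin, Izv. Akad. Nauk SSSR Ser. Mat. **36**, 1134 (1972); P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983).

[15] R. L. Frank, S. Larson, and P. Pfeiffer, arXiv:2502.02388.

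[16] Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996); L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[17] S. Pilati, G. Bertaina, S. Giorgini, and M. Troyer, Phys. Rev. Lett. **105**, 030405 (2010).

[18] J. von Stecher and C. H. Greene, Phys. Rev. A **75**, 022716 (2007).

[19] Z. Liu, S. Du, and M. Zhao, arXiv:2611.01488.
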